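\documentclass[reqno,a4paper]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\renewcommand{\paragraph}{\subsubsection*}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Zcl}[1]{\overline{#1}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Finiteness of Block Triangular Matrix Monoids]{On the Complexity of Finiteness for\\ Block Triangular Monoids of Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

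\begin{abstract}
We study the complexity of deciding whether finitely many rational matrices generate a finite monoid. This problem was recently placed in \PSPACE, and it is open whether it can be solved in polynomial time. We do not settle that question in general. We give a polynomial-time algorithm for block triangular generators whose diagonal blocks are, in order, deterministic, completely reducible, and co-deterministic; the weights and the off-diagonal blocks are arbitrary. We deduce an algorithm for all inputs whose running time is polynomial in the input size and in the number of images of the minimal-rank elements of the irreducible constituents. We also show that testing one linear identity on the idempotents of a finite monoid is \PSPACE-complete, already with deterministic diagonal blocks.
\end{abstract}
\maketitle

\section{Introduction}

Most questions about finitely generated monoids of rational matrices are undecidable. Finiteness is one of the exceptions. McNaughton and Zalcstein~\cite{MZ75} showed that an infinite such monoid contains a matrix with infinitely many powers, and Mandel and Simon~\cite{MS77} and Jacob~\cite{Jac77} gave decision procedures with non-elementary bounds. The first elementary bound, $\mathsf{coNEXP}^{\mathsf{NP}}$, is due to Bumpus et al.~\cite{BHK+20}. The best bound known to us is \PSPACE, by Ait El Manssour, Guttenberg, Lhote, Shirmohammadi, and Worrell~\cite{AGL+26}.

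One source of interest in the problem is the theory of weighted automata. A rational series takes finitely many values if and only if the transition matrices of its minimal automaton generate a finite monoid~\cite[Chap.~9]{BR11}. The recent \PSPACE\ algorithms for determinisability and unambiguisability likewise rest on the finiteness of a quotient of that monoid~\cite{GLSW26}.

Another source is the verification of counter systems. Reachability in affine integer vector addition systems is undecidable, but it becomes decidable when the linear parts of the updates generate a finite monoid~\cite{BHMR21}. To use this result one first has to test the hypothesis.

\subsection{Contributions}
Polynomial-time algorithms for finiteness are known for invertible generators, by Babai, Beals, and Rockmore~\cite{BBR93}, and for non-negative integer generators, by Weber and Seidl~\cite{WS91}. The first algorithm relies on an invariant quadratic form and the second on the absence of cancellation. Neither is available for singular matrices with entries of both signs.

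In this paper we obtain polynomial time for a class of inputs in which singular matrices and cancellation occur together. The general problem remains open; Section~\ref{sub:open} describes the case that escapes us.

\paragraph{Block Triangular Generators}
Matrices act on row vectors. Call a finite set of matrices acting on a space~$P$ \emph{sequential} if there is a finite family~$\FF$ of non-zero subspaces, together spanning~$P$, such that each matrix maps each $F\in\FF$ either to~$0$ or bijectively onto a member of~$\FF$. Call it \emph{co-sequential} if the transposed matrices are sequential. The basic examples are the following.
\begin{itemize}
\item Matrices with at most one non-zero entry in each row, that is, deterministic weighted automata. Here $\FF$ consists of the coordinate lines.
\item Matrices that are each invertible or zero. Here $\FF=\{P\}$.
\item Matrices whose products are all $0/1$ matrices with at most~$k$ ones in each row. Here $\FF$ consists of the lines spanned by the non-zero rows of these products, and has polynomial size for fixed~$k$.
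\end{itemize}

\begin{theorem}[Main result]\label{th:main}
Consider a finite set of rational matrices in block upper triangular form with $\ell$ diagonal blocks, and an index $1\le j\le\ell$, such that
\begin{enumerate}[(i)]
\item the diagonal blocks in each position $i<j$ are sequential,
\item the diagonal blocks in position~$j$ are completely reducible, and
\item the diagonal blocks in each position $i>j$ are co-sequential.
\end{enumerate}
Given the matrices and the families of subspaces witnessing (i) and~(iii), one can decide in deterministic polynomial time whether the matrices generate a finite monoid.
\end{theorem}

The block in position~$j$ may have dimension zero. The theorem thus covers all triangular generators, all completely reducible monoids, and the transition monoids of all weighted automata whose strongly connected components are deterministic.

\paragraph{Arbitrary Generators}
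A suitable triangular form need not be supplied. Let~$Y$ be an irreducible constituent of the monoid, and consider the elements whose rank on~$Y$ is the least possible non-zero value. Write $\lambda(Y)$ for the number of their images in~$Y$ and $\kappa(Y)$ for the number of their kernels. Let $\lambda$ and~$\kappa$ be the maxima of these numbers over all constituents.

\begin{corollary}\label{cor:free}
Finiteness of a finitely generated monoid of rational matrices is decidable in time polynomial in the size of the input and in $\min(\lambda,\kappa)$. The same bound applies to deciding whether a rational weighted automaton takes finitely many values.
\end{corollary}

A constituent on which the monoid is infinite is detected in polynomial time, so only the finite constituents matter in this bound.

\paragraph{Identities in Idempotent Powers}
In a finite monoid, let $m^\omega$ be the idempotent power of~$m$. Properties close to finiteness have been characterised by identities in such powers, and decided by searching for a word that violates the identity~\cite{GLSW26}. Our last result shows that Theorem~\ref{th:main} cannot be obtained from a general test for identities of this kind, unless $\mathsf{P}=\PSPACE$.

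\begin{theorem}\label{th:hard}
Given generators of a finite monoid $M$ of rational matrices, a row vector~$\alpha$, and a column vector~$\beta$, it is \PSPACE-complete to decide whether $\alpha\, m^\omega\beta=0$ for all $m\in M$. Hardness holds for block triangular generators with deterministic diagonal blocks.
\end{theorem}

\subsection{Overview}\label{sec:overview}
We now outline the proof of Theorem~\ref{th:main}, fixing notation as we go. Throughout, $\Sigma$ is a finite alphabet, $\varphi\colon\Sigma^*\to\Mat_d(\QQ)$ is a monoid morphism, $M:=\varphi(\Sigma^*)$, and $V:=\QQ^d$.

\subsubsection{The Enveloping Algebra}
The span~$A$ of~$M$ is an algebra and $V$ is a right $A$-module. The \emph{radical}~$J$ is the largest nilpotent ideal of~$A$; it annihilates every completely reducible module. The quotient $A/J$ is a product of simple algebras~$A_\pi$, and we call the projections $\pi\colon A\to A_\pi$ the \emph{simple components} of~$\varphi$. For each irreducible module~$W$ there is a unique~$\pi$ such that an element $a\in A$ annihilates~$W$ exactly when $\pi(a)=0$.

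\subsubsection{The Zariski Closure}
Let $\Zcl M$ be the set of rational matrices that satisfy every polynomial equation over~$\QQ$ valid on~$M$. It is a monoid contained in~$A$, and it equals~$M$ when $M$ is finite.

For any matrix~$m$, let $m^\omega$ be the projection onto $\im m^d$ along $\ker m^d$. This is a polynomial in~$m$ without constant term, it is computable in polynomial time, and it is the idempotent power of~$m$ when there is one. If $m\in\Zcl M$ then $m^\omega\in\Zcl M$. Indeed, the closures $C_k$ of $\{m^im^\omega:i\ge k\}$ form a descending chain, which stabilises. Since $C_k=C_0m^k$ and multiplication by~$m$ is invertible on $m^\omega\Mat_d(\QQ)m^\omega$, we get $m^\omega\in C_0=C_d\subseteq\Zcl M$.

\subsubsection{Results from the Literature}
We rely on the following statements.

\begin{fact}[\cite{MZ75}]\label{f:mz}
If $M$ is infinite then some element of~$M$ has infinitely many distinct powers.
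\end{fact}

\begin{fact}[\cite{AGL+26}]\label{f:agl}
There is a polynomial~$p$ such that, if $M$ is finite and its generators have total bitsize~$s$, then every element of~$M$ has bitsize at most~$p(s)$. Moreover, one can decide in polynomial time whether $M$ is conjugate to a monoid of integer matrices.
\end{fact}

\begin{fact}[\cite{FR85}]\label{f:fr}
The radical and the simple components of a finite-dimensional algebra over~$\QQ$ are computable in polynomial time.
\end{fact}

\begin{fact}[\cite{Tze92}]\label{f:span}
One can compute in polynomial time a set of words, containing the empty word, whose images under a given matrix morphism span the same space as the images of all words.
\end{fact}

\subsubsection{Group Lemma (Section~\ref{sec:group})}
We call $\varphi$ \emph{tame} if for every simple component~$\pi$ there is an idempotent $f\in\Zcl M$ such that $\pi(f)\ne0$ and
\[
  G_\pi:=\{fmf : m\in\Zcl M,\ \pi(fmf)\neq0\}
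\]
is a finite group with identity~$f$. Tameness involves one subgroup for each simple component, hence at most~$d$ subgroups, and we show that it can be certified in polynomial time.

\subsubsection{Defects (Section~\ref{sec:defect})}
If $\varphi$ is tame then $M$ is finite modulo~$J$. The only remaining obstruction to finiteness is a word with a non-trivial unipotent part, which we record as a non-zero $N\in J$ called its \emph{defect}. Such a word may belong to a subgroup of much higher rank than any of the~$G_\pi$; see Example~\ref{ex:tame}.

\subsubsection{Covering Lemma (Section~\ref{sec:cover})}
A sequential family is the state set of a deterministic automaton, and we form the product of this automaton with~$\varphi$. Our main technical result is that a defect which leaves a sequential block can be moved down to one of the groups~$G_\pi$ of this product.

\subsubsection{Main Argument (Section~\ref{sec:main})}
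The algorithm certifies tameness for~$\varphi$ and for one product per sequential or co-sequential block. If all these tests succeed, then we show, one block at a time, that every defect vanishes.

\section{Group Lemma}\label{sec:group}

\begin{lemma}[Group Lemma]\label{lem:group}
There is a polynomial-time algorithm that accepts~$\varphi$ whenever $M$ is finite, and that accepts only tame morphisms. When it accepts, it also returns the idempotent~$f$ for each simple component.
\end{lemma}

\begin{proof}
A finite monoid preserves the lattice spanned by the rows of its elements. So we may reject if $M$ is not conjugate to a monoid of integer matrices, using Fact~\ref{f:agl}. From now on the entries of all elements of~$M$ have a common denominator.

Apply Fact~\ref{f:span} to the third tensor power of $1\oplus\varphi$. This gives a set~$B$ of words such that every polynomial of degree at most~$3$ that vanishes on $\varphi(B)$ vanishes on~$M$, and hence on~$\Zcl M$. In particular $\varphi(B)$ spans~$A$. Compute the simple components by Fact~\ref{f:fr}, and treat each component~$\pi$ as follows.

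We maintain an idempotent $f\in\Zcl M$ with $\pi(f)\ne0$, initially the identity. Let
\[
  G_0:=\{f\varphi(u)f : u\in B,\ \pi(f\varphi(u)f)\ne0\}.
\]
Suppose that some $g\in G_0$ is singular on~$Vf$. The trace form of the simple algebra~$A_\pi$ is non-degenerate, so there is $v\in B$ such that $\pi(g\varphi(v))$ has non-zero trace and is therefore not nilpotent. Replace~$f$ by $f':=(g\varphi(v))^\omega$. Then $f'\in\Zcl M$, $\pi(f')\ne0$, and $\rk f'\le\rk g<\rk f$. If $M$ is finite then $f'\in M$, so we may reject if the bitsize of~$f'$ exceeds the bound of Fact~\ref{f:agl}.

After at most~$d$ replacements, every element of~$G_0$ is invertible on~$Vf$. Fix a basis of~$Vf$ and write $[g]$ for the matrix of $g\in f\Mat_d(\QQ)f$ in this basis.

\begin{claim}\label{cl:form}
In polynomial time one can either find a positive definite rational matrix~$Q$ with $[g]Q[g]^\top=Q$ for all $g\in G_0$, or establish that $M$ is infinite.
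\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:form}]
Let $T$ be the operator $Q\mapsto|G_0|^{-1}\sum_{g\in G_0}[g]Q[g]^\top$ on symmetric matrices. If $M$ is finite then $G_0$ generates a finite group~$H$, and $T$ is an average of isometries for an $H$-invariant inner product. In that case $\ker(T-1)$ is the space of $H$-invariant matrices and $\im(T-1)$ is its orthogonal complement. The projection onto $\ker(T-1)$ along $\im(T-1)$ is thus the average over~$H$, and it sends the identity matrix to a suitable~$Q$. We compute this candidate and check it. If the projection is undefined or the check fails, then $M$ is infinite.
\end{proof}

We reject in the second case of the claim, and we accept if no component leads to rejection. A finite monoid is never rejected.

It remains to show that an accepted morphism is tame. Fix~$\pi$, with the final $f$ and~$Q$. For every linear form~$\xi$ on~$A_\pi$, the equation
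\[
  \xi(\pi(fmf))\cdot\bigl([fmf]\,Q\,[fmf]^\top-Q\bigr)=0
\]
has degree at most~$3$ in~$m$ and holds on $\varphi(B)$. It therefore holds on~$\Zcl M$, so every element of~$G_\pi$ preserves~$Q$.

The elements of $G_\pi\cap fMf$ have bounded entries and bounded denominators, so there are finitely many of them. The condition ``$\pi(fmf)=0$ or $fmf\in G_\pi\cap fMf$'' is then Zariski closed in~$A$. It holds on~$M$, hence on~$\Zcl M$, and so $G_\pi$ is finite. Finally, the elements of~$G_\pi$ are units of the algebra~$fAf$, and $\pi$ does not vanish on a unit of~$fAf$. Thus $G_\pi$ is closed under products and is a group.
\end{proof}

\section{Defects}\label{sec:defect}

We first record what tameness gives on its own.

\begin{lemma}\label{lem:ss}
If $\varphi$ is tame then the image of~$M$ in $A/J$ is finite. Moreover, on each irreducible module~$Y$ with simple component~$\pi$, the idempotent~$f$ for~$\pi$ acts as an element of~$M$ of least non-zero rank.
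\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n\in M$ span~$A$. Since $A_\pi$ is simple and $\pi(f)\ne0$, the linear map $\pi(m)\mapsto\bigl(\pi(fx_imx_jf)\bigr)_{i,j}$ is injective. For $m\in M$, each of its coordinates lies in the finite set $\pi(G_\pi)\cup\{0\}$. Hence $\pi(M)$ is finite for every~$\pi$, which proves the first statement. It also follows that $\pi(\Zcl M)=\pi(M)$.

If $\pi(m)\ne0$ then some $fx_imx_jf$ belongs to~$G_\pi$. This element has the same rank as~$f$ on~$Y$, so the rank of~$m$ on~$Y$ is at least that of~$f$.
\end{proof}

Call a word~$w$ \emph{stable} if $m:=\varphi(w)$ satisfies $m^2-m\in J$. In that case the eigenvalues of~$m$ are $0$ and~$1$. Put $e:=m^\omega$, and define the \emph{defect} of~$w$ to be
\[
  N:=me-e .
\]
It is nilpotent, commutes with~$m$, and satisfies $N=eNe$. From $m^de=m^d$ we get $me\equiv m$ modulo~$J$. As $e$ is a polynomial in~$m$ without constant term, we also get $me\equiv e$. Hence $N\in J$. For all $k\ge d$ we have
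\begin{equation}\label{eq:pow}
  m^k=e+\sum_{i=1}^{d}\binom{k}{i}N^i .
\end{equation}

\begin{lemma}\label{lem:defect}
Suppose that $M$ is infinite and that its image in $A/J$ is finite. Then there is a word all of whose positive powers are stable with non-zero defect.
\end{lemma}

\begin{proof}
By Fact~\ref{f:mz}, some $\varphi(u)$ has infinitely many powers. Let $w$ be a power of~$u$ whose image in~$A/J$ is idempotent. Every $w^r$ with $r\ge1$ is stable, and $\varphi(w^r)$ has infinitely many powers. By~\eqref{eq:pow}, its defect is non-zero.
\end{proof}

\section{Covering Lemma}\label{sec:cover}

Let $V''\subseteq V'$ be submodules of~$V$, and suppose that the generators are sequential on $P:=V'/V''$ with family~$\FF$. Then words act on the finite set $\FF\cup\{0\}$; we write $Fu$ for the image of~$F$ under a word~$u$.

The \emph{cover} of~$\varphi$ by~$\FF$ is the morphism~$\tilde\varphi$ whose letters are the pairs $(F,a)\in\FF\times\Sigma$ with $Fa\ne0$, defined by
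\[
  \tilde\varphi(F,a):=E_{F,Fa}\otimes\varphi(a).
\]
Here the $E_{F,F'}$ are the matrix units indexed by~$\FF$. We write $\tilde M$ and~$\tilde A$ for the monoid and the algebra of~$\tilde\varphi$. Apart from the identity and possibly zero, $\tilde M$ consists of the matrices $E_{F,Fu}\otimes\varphi(u)$ with $u$ non-empty and $Fu\ne0$. In particular, $\tilde M$ is finite if $M$ is.

\begin{lemma}[Covering Lemma]\label{lem:cover}
Assume that $M$ has finite image in~$A/J$ and that $\tilde\varphi$ is tame. Let $w$ be a non-empty stable word with defect~$N$, such that $w$ and~$w^2$ act in the same way on $\FF\cup\{0\}$. Then for every submodule $K$ of~$V$,
\[
  V''N\subseteq K\quad\text{implies}\quad V'N\subseteq K .
\]
\end{lemma}

\begin{proof}
Suppose that $V''N\subseteq K$ and $V'N\not\subseteq K$. Then $N$ induces a non-zero linear map $\nu\colon P\to V/K$. Write $m:=\varphi(w)$ and $e:=m^\omega$.

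As $\FF$ spans~$P$, there is $F_0\in\FF$ with $\nu(F_0)\ne0$. Put $F:=F_0w$. Since $N$ commutes with~$m$, we have $\nu(F)=\nu(F_0)m$. This is non-zero, because $\nu(F_0)\subseteq(V/K)e$ and $m$ is invertible on $(V/K)e$. Thus $F\in\FF$ and $Fw=F$. Fix $x_0\in F$ with $z:=\nu(x_0)\ne0$.

Put $\tilde e:=E_{F,F}\otimes e$ and $\tilde N:=E_{F,F}\otimes N$, and for $k\in\QQ$ let
\[
  R(k):=\tilde e+\sum_{i=1}^d\binom ki\tilde N^i .
\]
By~\eqref{eq:pow}, $R(k)=E_{F,F}\otimes m^k$ lies in~$\tilde M$ for all integers $k\ge d$. As $R$ is a polynomial in~$k$, it follows that $R(k)\in\Zcl{\tilde M}$ for all $k\in\QQ$. In particular $\tilde e=R(0)$ belongs to~$\Zcl{\tilde M}$.

Now $\QQ^{\FF}\otimes(V/K)$ is a right $\tilde A$-module. Let $\zeta:=[F]\otimes z$, where $[F]$ is the basis vector indexed by~$F$, and note that $\zeta\tilde e=\zeta$. We will find an idempotent that annihilates the defect but not~$\zeta$.

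\begin{claim}\label{cl:h}
There is an idempotent $h\in\tilde e\,\Zcl{\tilde M}\,\tilde e$ with $h\tilde Nh=0$ and $\zeta h\ne0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:h}]
Let $W$ be an irreducible quotient of the module~$\zeta\tilde A$, and let $\bar\zeta$ be the image of~$\zeta$ in~$W$. Let $\pi$ be the simple component of~$\tilde\varphi$ associated with~$W$, and let $f$ and~$G_\pi$ be given by tameness.

The vectors $\bar\zeta y$ with $y\in\tilde M$ span~$W$, and $Wf\ne0$. So there is $y\in\tilde e\tilde M$ with $\bar\zeta yf\ne0$. Since $W$ is irreducible, $\bar\zeta=\bar\zeta yfa$ for some $a\in\tilde A$. Then $\bar\zeta yf\,a\tilde e\,yf=\bar\zeta yf\ne0$. Expanding~$a$ as a linear combination of elements of~$\tilde M$, we find $x\in\tilde M\tilde e$ such that $\gamma:=fxyf$ does not annihilate~$W$. Hence $\gamma\in G_\pi$.

For each~$k$, the difference $R(k)-\tilde e$ lies in $\tilde A\cap(\Mat_{\FF}(\QQ)\otimes J)$. This is a nilpotent ideal of~$\tilde A$, so $\pi$ vanishes on it. Therefore $\pi(fxR(k)yf)=\pi(\gamma)\ne0$, and $fxR(k)yf\in G_\pi$ for every~$k$. A polynomial in~$k$ with finitely many values is constant. Comparing $k=1$ with $k=0$ gives
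\[
  fx\tilde Nyf=0 .
\]

Let $h:=y\gamma^{-1}x$, where the inverse is taken in $G_\pi\subseteq f\,\Zcl{\tilde M}f$. Then $h\in\tilde e\,\Zcl{\tilde M}\,\tilde e$, and
\begin{align*}
  h^2&=y\gamma^{-1}(fxyf)\gamma^{-1}x=h,\\
  h\tilde Nh&=y\gamma^{-1}(fx\tilde Nyf)\gamma^{-1}x=0 .
\end{align*}
Finally $hyf=y\gamma^{-1}\gamma=yf$, so $\bar\zeta hyf\ne0$ and in particular $\zeta h\ne0$.
\end{proof}

Since $h=\tilde eh\tilde e$, we can write $h=E_{F,F}\otimes h_0$, where $h_0\in A$ is a non-zero idempotent. The role of the cover is to ensure the following.

\begin{claim}\label{cl:fix}
The idempotent $h_0$ acts as the identity on~$F$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:fix}]
The $(F,F)$ block of an element of~$\tilde M$ is either zero or of the form $\varphi(u)$ with $Fu=F$. As $M$ is finite modulo~$J$, the non-zero eigenvalues of $\varphi(u)$ are roots of unity, so its determinant on~$F$ is~$\pm1$. The block therefore lies in the set
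\[
  \{0\}\cup\{a\in A : Fa\subseteq F,\ \det(a|_F)^2=1\}.
\]
This set is Zariski closed, so it also contains~$h_0$. An invertible idempotent on~$F$ is the identity.
\end{proof}

By Claim~\ref{cl:fix}, $z=\nu(x_0)=\nu(x_0h_0)$. Hence $zh_0$ is the class in $V/K$ of $\hat x_0h_0Nh_0$, where $\hat x_0\in V'$ is any lift of~$x_0$. By Claim~\ref{cl:h} we have $h_0Nh_0=0$, so $zh_0=0$. This contradicts $\zeta h\ne0$.
\end{proof}

We also need the transposed statement. Let $\varphi^\top$ be the morphism that sends each letter~$a$ to $\varphi(a)^\top$. If $w$ is stable for~$\varphi$ with defect~$N$, then its reversal is stable for~$\varphi^\top$ with defect~$N^\top$. The generators are co-sequential on $V'/V''$ exactly when $\varphi^\top$ is sequential on $(V'')^\perp/(V')^\perp$.

\begin{corollary}\label{cor:dual}
Assume that $M$ has finite image in $A/J$, that the generators are co-sequential on $V'/V''$ with family~$\FF$, and that the cover of~$\varphi^\top$ by~$\FF$ is tame. Let $w$ be a non-empty stable word with defect~$N$, whose reversal acts idempotently on $\FF\cup\{0\}$. Then for every submodule $K$ of~$V$,
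\[
  KN\subseteq V'\quad\text{implies}\quad KN\subseteq V''.
\]
\end{corollary}

\begin{proof}
For any subspace~$U$, the inclusion $KN\subseteq U$ is equivalent to $U^\perp N^\top\subseteq K^\perp$. Apply Lemma~\ref{lem:cover} to~$\varphi^\top$, the submodules $(V')^\perp\subseteq(V'')^\perp$, and the submodule~$K^\perp$.
\end{proof}

\section{Deciding Finiteness}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The triangular form gives a chain of submodules
\[
  V=V_0\supseteq V_1\supseteq\dots\supseteq V_\ell=0,
\]
where the $i$-th diagonal block describes the action on $V_{i-1}/V_i$. Let $\FF_i$ be the given family for $i\ne j$. We run the algorithm of Lemma~\ref{lem:group} on
\begin{enumerate}
\item the morphism~$\varphi$,
\item the cover of~$\varphi$ by $\FF_i$, for each $i<j$, and
\item the cover of~$\varphi^\top$ by $\FF_i$, for each $i>j$,
\end{enumerate}
and answer that $M$ is finite if all runs accept. Each cover has dimension $d|\FF_i|$ and at most $|\FF_i||\Sigma|$ letters, so this takes polynomial time.

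If $M$ is finite then so are the monoids of all the covers, and every run accepts.

Conversely, suppose that every run accepts and that $M$ is infinite. By Lemma~\ref{lem:ss}, $M$ has finite image in~$A/J$. By Lemma~\ref{lem:defect}, there is a stable word~$w$ with defect $N\ne0$. After passing to a power of~$w$, we may assume that $w$ acts idempotently on $\FF_i\cup\{0\}$ for each $i<j$, and that its reversal does so for each $i>j$.

The module $V_{j-1}/V_j$ is completely reducible and $N\in J$, so $V_{j-1}N\subseteq V_j$. Apply Corollary~\ref{cor:dual} with $K=V_{j-1}$ to the blocks $j+1,\dots,\ell$ in turn. This gives $V_{j-1}N\subseteq V_\ell=0$. Now apply Lemma~\ref{lem:cover} with $K=0$ to the blocks $j-1,\dots,1$ in turn. This gives $V_0N=0$, contradicting $N\ne0$.
\end{proof}

For arbitrary generators we have to construct the blocks and their families.

\begin{proof}[Proof of Corollary~\ref{cor:free}]
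Run the algorithm of Lemma~\ref{lem:group} on~$\varphi$, and stop if it rejects. Otherwise Lemma~\ref{lem:ss} applies.

The layers $VJ^i/VJ^{i+1}$ are completely reducible. Splitting them by the central idempotents of~$A/J$, we obtain in polynomial time a triangular form in which each diagonal block acts on a module $P\cong Y^k$ with $Y$ irreducible. We do not need to compute~$Y$ itself.

Let $f$ be the idempotent returned for the simple component of~$Y$, and let $\FF$ be the set of non-zero subspaces $Pf\varphi(u)$ with $u\in\Sigma^*$. Their sum is $PfA$. This equals~$P$, since $f$ generates the simple component as a two-sided ideal. By Lemma~\ref{lem:ss}, $f$ has least non-zero rank on~$P$. So every generator maps each member of~$\FF$ either to~$0$ or bijectively onto another member, and the block is sequential.

Each member of~$\FF$ has the form $(Ym)^k$ for an element~$m$ of least non-zero rank on~$Y$, whence $|\FF|\le\lambda(Y)$. It has a basis of polynomial bitsize, by Fact~\ref{f:agl} applied to the finite monoid induced on~$P$. We can thus enumerate~$\FF$ by breadth-first search and then apply Theorem~\ref{th:main}, with a final block of dimension zero. The total time is polynomial in the input size and in~$\lambda$.

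Transposition exchanges $\lambda$ and~$\kappa$, so running the two versions in parallel gives the stated bound. For a weighted automaton, we first minimise it in polynomial time. The minimal automaton acts on a subquotient of~$V$, so neither $\lambda$ nor~$\kappa$ increases.
\end{proof}

\section{Identities in Idempotent Powers}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
For the upper bound, we guess a word letter by letter and store only its matrix~$m$, which has polynomial bitsize by Fact~\ref{f:agl}. We then evaluate $\alpha m^\omega\beta$.

For the lower bound, we reduce from the intersection emptiness problem for complete deterministic automata $\mathcal A_1,\dots,\mathcal A_k$ over an alphabet~$\Gamma$, which is \PSPACE-complete~\cite{Koz77}. Let the state sets $Q_1,\dots,Q_k$ be disjoint, and let $q_i$ be the initial state of~$\mathcal A_i$. Take the vector space with basis $\{\sigma\}\cup Q_1\cup\dots\cup Q_k\cup\{\tau\}$, and put
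\[
  p_j:=\tau-\sum_{i\ge j}q_i\qquad(1\le j\le k+1).
\]
A letter of~$\Gamma$ fixes $\sigma$ and~$\tau$, and acts on each~$Q_i$ as in~$\mathcal A_i$. An additional letter~$\#$ fixes~$\tau$ and maps $\sigma$ to~$p_1$. It maps a state of~$Q_i$ to~$q_i$ if that state is accepting, and to~$p_{i+1}$ otherwise. Let $\alpha:=\sigma$ and let $\beta$ extract the coordinate of~$\tau$.

These matrices are block upper triangular with deterministic diagonal blocks. Given a word and a starting state, a path in the associated weighted automaton is determined by the set of blocks that it visits. Each path has weight~$\pm1$. So all products have integer entries of absolute value at most~$2^{k+1}$, and the monoid is finite.

If $w$ does not contain~$\#$ then $\alpha\varphi(w)^\omega\beta=0$. Otherwise write the infinite word $www\cdots$ as $u\#v_1\#v_2\#\cdots$ with $u,v_t\in\Gamma^*$. The sequence $(v_t)$ is periodic. Let $\delta_i:=1$ if $\mathcal A_i$ rejects some~$v_t$, and $\delta_i:=0$ otherwise.

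\begin{claim}\label{cl:prod}
Start from the vector~$p_j$ just after any occurrence of~$\#$, and read the rest of the infinite word. Then the coordinate of~$\tau$ is eventually equal to $c_j:=\prod_{i\ge j}(1-\delta_i)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:prod}]
We use downward induction on~$j$; the case $p_{k+1}=\tau$ is immediate. Consider the vector~$q_i$ just after an occurrence of~$\#$. If $\delta_i=0$ then it remains in~$Q_i$ forever and contributes nothing. If $\delta_i=1$ then it turns into~$p_{i+1}$ at some later occurrence of~$\#$. By linearity, the eventual value for~$p_j$ is $1-\sum_{i\ge j}\delta_ic_{i+1}$. Since $\delta_ic_{i+1}=c_{i+1}-c_i$, this equals~$c_j$.
\end{proof}

The idempotent $\varphi(w)^\omega$ equals $\varphi(w)^n$ for arbitrarily large~$n$. Hence $\alpha\varphi(w)^\omega\beta=c_1$, which is non-zero exactly when every automaton accepts every~$v_t$. A non-zero value thus yields a word in the intersection. Conversely, a word~$v$ in the intersection yields the value~$1$ for $w=v\#$.
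\end{proof}

\section{Discussion}

\subsection{The Need for Covers}
Tameness of~$\varphi$ alone does not imply finiteness.

\begin{example}\label{ex:tame}
Let $E_{pq}$ be the $2\times2$ matrix units, and consider
\[
  \varphi(a):=\begin{pmatrix}E_{12}&0\\0&E_{12}\end{pmatrix},\quad
  \varphi(b):=\begin{pmatrix}E_{21}&0\\0&E_{21}\end{pmatrix},\quad
  \varphi(t):=\begin{pmatrix}I&E_{12}\\0&I\end{pmatrix}.
\]
The monoid is infinite because of~$\varphi(t)$. There is a single simple component, and we take $f:=\varphi(ab)=\diag(E_{11},E_{11})$. If $f\varphi(w)f$ has non-zero diagonal blocks, then each occurrence of~$t$ in~$w$ contributes a diagonal entry of~$E_{12}$ to the off-diagonal block, and these entries are zero. Hence $G_\pi=\{f\}$ and $\varphi$ is tame. The cover by the two coordinate lines of the first block is not tame, by Lemma~\ref{lem:cover}.
\end{example}

\subsection{The Remaining Case}\label{sub:open}
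The parameters of Corollary~\ref{cor:free} can be exponential.

\begin{example}\label{ex:full}
Let the monoid of all maps on $n\ge2$ points act on the space~$Y$ of vectors with coordinate sum zero. The elements of least non-zero rank on~$Y$ are the maps that take exactly two values. They have $\binom n2$ images and $2^{n-1}-1$ kernels. In the transposed representation these two numbers are exchanged.
\end{example}

The simplest inputs that we cannot treat in polynomial time therefore have two diagonal blocks, a co-deterministic one followed by a deterministic one. There Claim~\ref{cl:fix} would require a cover of exponential size on either side. We do not know whether finiteness is in~$\mathsf P$ for such inputs.

\subsection{Related Work on Minimal Rank}
The groups~$G_\pi$ are the maximal subgroups at the apexes of the irreducible representations, in the sense of the Clifford--Munn--Ponizovski\u\i\ theory~\cite[Chap.~5]{Ste16}. Elements of least non-zero rank also underlie the bounds of Kiefer and Ryzhikov on the size of finite irreducible semigroups~\cite{KR26}. Certifying finiteness by an invariant quadratic form goes back to~\cite{BBR93}, and the separation of a semisimple part from a nilpotent ideal follows~\cite{BR11,AGL+26}. The step that we add is Lemma~\ref{lem:cover}, which transfers a unipotent element of arbitrary rank to one of polynomially many groups.

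\subsection{Related Work on Weighted Automata}
Taking the product of a weighted automaton with a deterministic one is a standard covering construction~\cite{Sak09}. Inclusion--exclusion with signed weights, which drives Claim~\ref{cl:prod}, was used by Kiefer and Widdershoven to translate boundedly ambiguous B\"uchi automata into weighted ones~\cite{KW21}. The identities of~\cite{GLSW26} quantify over a prefix and a suffix around the iterated word, whereas Theorem~\ref{th:hard} fixes both. It therefore gives no lower bound for determinisability or unambiguisability.

\end{document}
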